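\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\Gaug}{G^{\mathsf{aug}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\what}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the recovery thresholds\\ for geometric planted matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

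\begin{abstract}
Kunisky and Niles-Weed estimated the number of errors made by the maximum likelihood estimator when it matches $n$ Gaussian points in $\RR^d$ to noisy copies of those points.
We give a short, self-contained proof of their theorems in all three regimes of the dimension, correcting two statements for growing $d$.
One Gaussian integral gives the exact probability that a cycle is augmenting.
By symmetry, two overlapping transpositions are both augmenting with at most twice the probability that a $3$-cycle is.
The first moment calculation behind the upper bounds therefore also gives the lower bounds.
The same estimates yield a law of large numbers for the number of errors.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that $n$ identical particles are photographed twice, and that each moves a little between the two pictures.
How many of them can be identified correctly in the second picture?
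This tracking problem, raised in \cite{CKKVZ}, was analyzed by Kunisky and Niles-Weed \cite{KNW} in the following model.

Let $\bx_1, \dots, \bx_n \sim \sN(\bm 0, \bm I_d)$, $\bz_1, \dots, \bz_n \sim \sN(\bm 0, \sigma^2 \bm I_d)$, and a uniformly random $\pi^\star \in S_n$ be independent, and put $\by_{\pi^\star(i)} := \bx_i + \bz_i$.
We are shown the $\bx_i$ and the $\by_j$ and must estimate $\pi^\star$.
The distances $\|\bx_i - \by_j\|$ are dependent, and much of the work in \cite{KNW} goes into controlling this dependence.
Our purpose is to show that symmetry does most of that work.

\paragraph{Maximum likelihood estimation}
The maximum likelihood estimator (MLE) and its set of errors are
\[
    \what\pi := \argmin_{\pi \in S_n} \sum_{i=1}^n \|\bx_i - \by_{\pi(i)}\|^2,
    \qquad
    \sE := \{i \in [n] : \what\pi(i) \neq \pi^\star(i)\}.
\]
We call the sum being minimized the \emph{cost} of $\pi$.
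Almost surely no two permutations have the same cost.
Relabelling the $\by_j$ does not affect $|\sE|$, so from now on $\pi^\star = \id$ and the pairs $(\bx_i, \by_i)$ are i.i.d.
As in \cite{KNW}, the \emph{polynomial error rate} is $\log(1 \vee |\sE|) / \log n$.

\paragraph{Related work}
Planted matchings with independent edge weights are studied in \cite{MMX,DWXY}.
The geometric model also appears under the name of database alignment, where thresholds for perfect recovery were found in \cite{CMK,DCK19}.
In high dimension, noise levels beyond those considered here are treated in \cite{DCK23,WYFM}.

Two earlier papers simplify parts of the lower bounds of \cite{KNW}.
The closest to ours is by Wang, Wu, Xu, and Yolou \cite[Appendix~E.3]{WWXY}.
They find linearly many disjoint augmenting transpositions by a second moment calculation followed by Tur\'an's theorem; that argument concerns constant $d$ and the linear error regime.
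Schwengber and Oliveira \cite{SO} instead use matchings in a random geometric graph on the $\bx_i$.
Their method applies to many non-Gaussian models, but it loses factors $e^{O(d)}$.
It gives the bounds of \cite{KNW} up to $n^{o(1)}$ when $d = o(\log n)$, and only partially when $d = \Theta(\log n)$.
The argument below covers all regimes at once, without these losses.

\subsection{Notation}

Asymptotic notation refers to $n \to \infty$, with $d$ and $\sigma$ allowed to depend on $n$.
``With high probability'' means with probability tending to $1$, and $a \vee b := \max(a,b)$.
Our bounds are expressed through
\[
    q := (1 + \sigma^{-2})^{-d/2},
    \qquad
    \lambda := \bigg(\frac{1 + \sqrt{1 + \sigma^{-2}}}{2}\bigg)^{-d}.
\]
Since $(1+s)/2 \geq (s/2) \vee \sqrt{s}$ for $s > 0$, these satisfy
\begin{equation}\label{eq:basic}
    \lambda \leq 2^d q, \qquad \lambda^2 \leq q, \qquad q \leq \sigma^d.
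\end{equation}

\subsection{Main Results}

The first three theorems are those of \cite{KNW}, with two corrections described in Remark~\ref{rem:printed}.

\begin{theorem}[Low-dimensional regime]\label{thm:low}
    Let $d = o(\log n)$, and let $f(n) \to \infty$ be arbitrary.
    \begin{enumerate}
        \item (Perfect recovery) For $\sigma^2 = o(n^{-4/d})$, the set $\sE$ is empty with high probability.
        \item (Constant error) For $n^2 q = O(1)$, we have $\EE|\sE| = O(1)$, and so $|\sE| \leq f(n)$ with high probability.
        \item (Sublinear error) For $n^{-4/d} \ll \sigma^2 \ll n^{-2/d}$, with high probability
        \begin{equation}\label{eq:sublinear}
            \frac{n^2 q}{100\sqrt d} \leq |\sE| \leq f(n)\, n^2 q.
        \end{equation}
        Whenever $\frac{d}{\log n}\log(1 + \sigma^{-2}) \to \xi \in [2,4]$, the polynomial error rate tends to $2 - \xi/2$ in probability.
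        \item (Linear or nearly-linear error) For each $a > 0$ there is $c = c(a)$ such that $\sigma^2 \geq a n^{-2/d}$ implies $|\sE| \geq e^{-cd} n$ with high probability.
    \end{enumerate}
\end{theorem}

\begin{theorem}[Logarithmic regime]\label{thm:log}
    Fix $a, \sigma > 0$, and let $d \sim a \log n$.
    \begin{enumerate}
        \item (Perfect recovery) For $\sigma^2 < \frac{1}{e^{4/a} - 1}$, the set $\sE$ is empty with high probability.
        \item (Sublinear error) For $\frac{1}{e^{4/a} - 1} \leq \sigma^2 < \frac{1}{(2e^{1/a} - 1)^2 - 1}$, the polynomial error rate tends to $2 - \frac a2 \log(1 + \sigma^{-2})$ in probability.
    \end{enumerate}
\end{theorem}

\begin{theorem}[High-dimensional regime]\label{thm:high}
    Fix $\epsilon > 0$, and let $d = \omega(\log n)$.
    For $\sigma^2 \leq (\frac14 - \epsilon)\frac{d}{\log n}$, the set $\sE$ is empty with high probability.
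\end{theorem}

\begin{remark}\label{rem:printed}
    In the July 2021 version of \cite{KNW}, Part~2 of Theorem~\ref{thm:low} has the hypothesis $\sigma^2 = \Theta(n^{-4/d})$, and \eqref{eq:sublinear} has $\sigma^d$ in place of $q = \sigma^d(1+\sigma^2)^{-d/2}$.
    For bounded $d$, those statements follow at once from the ones above.
    For growing $d$, both can be false.
    The form given here is that of the lemmas from which they are deduced \cite[Sections~3.3, 3.4, and~4.4]{KNW}.
    Appendix~\ref{app:printed} determines exactly when the printed statements are true, and proves them in all such cases.
\end{remark}

All three theorems follow by substitution into one pair of inequalities.

\begin{theorem}[Non-asymptotic bounds]\label{thm:finite}
    Let $n \geq 2$, $d \geq 1$, and $\sigma > 0$.
    \begin{enumerate}
        \item[(a)] If $n\lambda < 1$, then $\displaystyle \EE|\sE| \leq \frac{n^2 q}{1 - n\lambda}$.
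        \item[(b)] With $\displaystyle \ell := \frac{n^2 q}{64\sqrt d\,(1 + 4n\lambda)}$, we have $\displaystyle \PP[|\sE| \leq \ell] \leq \frac{4}{\ell}$.
    \end{enumerate}
\end{theorem}

\noindent
In Appendix~\ref{app:sharp} we also close the gap in \eqref{eq:sublinear} by finding $|\sE|$ up to a factor $1 + o(1)$.
The four theorems above do not depend on the appendices.

\subsection{Proof Techniques}

We start where \cite{KNW} does.
Call a permutation \emph{augmenting} if its cost is at most that of the identity.
Then $|\sE|$ is at most the total length of the augmenting cycles, and at least the size of any family of disjoint augmenting transpositions.
Let $p_t$ be the probability that a given $t$-cycle is augmenting.
Apart from the size of $p_2$, we use only two estimates:
\[
    p_t \leq \lambda^{t-2} p_2,
    \qquad
    \PP[(1\,2) \text{ and } (1\,3) \text{ are both augmenting}] \leq 2p_3.
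\]

The first comes from an exact formula for $p_t$.
We write the Gaussian tail as a mixture of exponentials by Craig's formula \cite{Craig}, a standard device in communication theory \cite{SA}.
This leaves a Gaussian integral of the kind computed through eigenvalues in \cite{DCK19,KNW,WWXY}.
Its value is equivalent to an identity in \cite[Appendix~C]{KNW}; we obtain it by completing a square.
The formula also bounds $p_2$ from both sides.
It thus replaces the Riemann sums, contour integral, Lucas polynomials, and Mills ratio estimates of \cite{KNW}.

The second holds because the product of two overlapping transpositions is a $3$-cycle, and it needs no calculation.
The idea is due to Cullina, Mittal, and Kiyavash \cite[Lemma~7]{CMK}, who bound such a joint probability by the integral of the geometric mean of two likelihoods in order to rule out perfect recovery.
We use the minimum of the two likelihoods, which returns $p_3$ itself.

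Together, the estimates say that an augmenting transposition overlaps $O(n\lambda)$ others on average.
The deletion argument for a weak form of Tur\'an's theorem \cite[Section~3.2]{AS} then gives many disjoint ones; Tur\'an's theorem is used for this purpose in \cite{DWXY,WWXY}.
We need this step only \emph{in expectation}, because the largest number of disjoint augmenting transpositions has variance at most twice its mean, by the standard self-bounding argument \cite[Section~3.3]{BLM}.
So we never compute the second moment of a count, either of matchings as in \cite{KNW} or of transpositions as in \cite{WWXY}.

\subsection{Open Questions}

Our upper bound stops at $n\lambda = 1$, and so does not address two questions that go back to \cite{KNW}.
\begin{enumerate}
    \item For fixed $d$ and $\sigma^2 = a n^{-2/d}$, what is the limit of $\EE|\sE|/n$?
    \item For $d \sim a\log n$, what is the polynomial error rate just beyond the range of Theorem~\ref{thm:log}?
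\end{enumerate}

\section{Preliminaries}

\subsection{Augmenting Cycles}

Let $N_t$ be the number of augmenting $t$-cycles.
Let $\Gaug$ be the graph on $[n]$ whose $N_2$ edges are the augmenting transpositions, and let $M$ be the number of edges in a maximum matching of $\Gaug$.
The following observation is from \cite{KNW}.

\begin{proposition}\label{prop:sandwich}
    Almost surely, every cycle of $\what\pi$ is augmenting and every edge of $\Gaug$ meets $\sE$.
    Consequently,
    \[
        M \leq |\sE| \leq \sum_{t=2}^n t N_t.
    \]
\end{proposition}
\begin{proof}
    If a cycle of $\what\pi$ were not augmenting, replacing it by fixed points would lower the cost.
    If $\what\pi$ fixed both ends of an edge of $\Gaug$, transposing them would not raise the cost, contradicting uniqueness of the minimizer.
\end{proof}

\subsection{Two Gaussian Integrals}

\begin{proposition}[Craig's formula]\label{prop:craig}
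    For $g \sim \sN(0,1)$ and $u \geq 0$,
    \[
        \PP[g \geq u] = \frac1\pi \int_0^{\pi/2} \exp\left(-\frac{u^2}{2\cos^2\theta}\right) d\theta.
    \]
\end{proposition}
\begin{proof}
    View $g$ as a coordinate of a standard Gaussian vector in the plane.
    Then $g = R\cos\theta$, where $\theta$ is uniform on $(-\pi, \pi)$ and independent of $R$, and $\PP[R \geq r] = e^{-r^2/2}$.
    Now condition on $\theta$.
\end{proof}

For $t \geq 2$, let $D_t := (\sum_{i=1}^t \|\bx_i - \bx_{i+1}\|^2)^{1/2}$, with indices taken modulo $t$.

\begin{proposition}\label{prop:square}
    Let $\tau > 0$, and put $s := \sqrt{1 + \tau^{-2}}$, $\alpha := \frac{s+1}{2}$, and $\beta := \frac{s-1}{2}$.
    Then
    \[
        \EE \exp\left(-\frac{D_t^2}{8\tau^2}\right) = (\alpha^t - \beta^t)^{-d}.
    \]
\end{proposition}
\begin{proof}
    Since $\alpha - \beta = 1$ and $\alpha\beta = 1/(4\tau^2)$, expanding both sides shows that
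    \[
        \sum_{i=1}^t \|\bx_i\|^2 + \frac{D_t^2}{4\tau^2} = \sum_{i=1}^t \|\alpha\bx_i - \beta\bx_{i+1}\|^2.
    \]
    The expectation is therefore $(2\pi)^{-td/2}\int \exp(-\frac12\sum_i \|\alpha\bx_i - \beta\bx_{i+1}\|^2)\, d\bx$.
    Substitute $\bx_i' = \alpha\bx_i - \beta\bx_{i+1}$.
    The Jacobian is $\det(\alpha \bm I_t - \beta \bm P)^d = (\alpha^t - \beta^t)^d$, where $\bm P$ is the $t \times t$ cyclic shift matrix.
\end{proof}

\section{Upper Bounds and First Moment Method}

\subsection{Counting Augmenting Cycles}

\begin{lemma}[Cycle probabilities]\label{lem:cycles}
    For all $t \geq 2$,
    \[
        p_t \leq \lambda^{t-2} p_2
        \qquad\text{and}\qquad
        \frac{q}{4\sqrt d} \leq p_2 \leq q.
    \]
\end{lemma}
\begin{proof}
    As $\bx_i - \by_{i+1} = (\bx_i - \bx_{i+1}) - \bz_{i+1}$, the cycle $(1\,2 \cdots t)$ is augmenting exactly when
    \[
        \sum_{i=1}^t \langle \bx_i - \bx_{i+1}, \bz_{i+1} \rangle \geq \frac{D_t^2}{2}.
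    \]
    Given the $\bx_i$, the sum has law $\sN(0, \sigma^2 D_t^2)$.
    Apply Proposition~\ref{prop:craig} with $u = D_t/(2\sigma)$, and then Proposition~\ref{prop:square} with $\tau = \sigma\cos\theta$.
    Writing $s_\theta, \alpha_\theta, \beta_\theta$ for the corresponding values of $s, \alpha, \beta$, we obtain
    \begin{equation}\label{eq:exact}
        p_t = \frac1\pi \int_0^{\pi/2} (\alpha_\theta^t - \beta_\theta^t)^{-d}\, d\theta.
    \end{equation}
    Since $\alpha_\theta \geq \beta_\theta \vee \alpha_0$, we have $\alpha_\theta^t - \beta_\theta^t \geq \alpha_0^{t-2}(\alpha_\theta^2 - \beta_\theta^2)$.
    This gives the first claim, because $\alpha_0^{-d} = \lambda$.

    For $t = 2$ the integrand is $s_\theta^{-d}$.
    It lies between $q\cos^d\theta$ and $q$, because $s_0 \leq s_\theta \leq s_0/\cos\theta$ and $s_0^{-d} = q$.
    On $[0,1]$ we have $\cos^d\theta \geq (1 - \theta^2/2)^d \geq 1 - \frac d2\theta^2$, so
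    \[
        q \geq p_2 \geq \frac q\pi \int_0^{1/\sqrt d} \Big(1 - \frac d2\theta^2\Big)\, d\theta = \frac{5q}{6\pi\sqrt d} \geq \frac{q}{4\sqrt d}. \qedhere
    \]
\end{proof}

Write $m := 2\,\EE N_2 = n(n-1)p_2$.
By the lemma,
\begin{equation}\label{eq:m}
    \frac{n^2 q}{8\sqrt d} \leq m \leq n^2 q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
    The number of $t$-cycles in $S_n$ is at most $n(n-1)n^{t-2}/t$, so $\EE[tN_t] \leq m(n\lambda)^{t-2}$.
    By Proposition~\ref{prop:sandwich},
    \begin{equation}\label{eq:upper}
        \EE|\sE| \leq \frac{m}{1 - n\lambda},
    \end{equation}
    and \eqref{eq:m} finishes the proof.
\end{proof}

\subsection{Perfect Recovery}

If $n^2 q \to 0$, then $n\lambda \to 0$ by \eqref{eq:basic}, and Theorem~\ref{thm:finite}(a) gives $\PP[\sE \neq \emptyset] \leq \EE|\sE| \to 0$.
We check that $n^2 q \to 0$ in each regime.
\begin{itemize}
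    \item In Part~1 of Theorem~\ref{thm:low}, $n^2 q \leq (\sigma^2 n^{4/d})^{d/2} \to 0$.
    \item In Part~1 of Theorem~\ref{thm:log}, $n^2 q = n^{2 - \frac a2\log(1+\sigma^{-2}) + o(1)}$ and $\log(1 + \sigma^{-2}) > 4/a$.
    \item In Theorem~\ref{thm:high}, $\log\frac1q \geq \frac d2 \log\big(1 + \frac{4\log n}{(1-4\epsilon)d}\big) \sim \frac{2}{1-4\epsilon}\log n$.
\end{itemize}

\subsection{Constant and Sublinear Error Upper Bounds}\label{sec:sub-upper}

In Part~2 of Theorem~\ref{thm:low}, $n\lambda \leq 2^d nq = O(2^d/n) \to 0$.
Under the hypothesis of \eqref{eq:sublinear}, $n\lambda \leq (4\sigma^2 n^{2/d})^{d/2} \to 0$.
In both cases $\EE|\sE| = O(n^2 q)$, and Markov's inequality gives the stated upper bounds.

In each of the two statements on the polynomial error rate, let $\gamma \geq 0$ be the claimed limit, so that $n^2 q = n^{\gamma + o(1)}$.
We have
\begin{equation}\label{eq:nlambda}
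    n\lambda \leq
    \begin{cases}
        n^{1 - \xi/2 + o(1)} & \text{in Theorem~\ref{thm:low}}, \\
        n^{1 - a\log((1 + \sqrt{1+\sigma^{-2}})/2) + o(1)} & \text{in Theorem~\ref{thm:log}}.
    \end{cases}
\end{equation}
The upper limit on $\sigma^2$ in Theorem~\ref{thm:log} says precisely that $(1 + \sqrt{1+\sigma^{-2}})/2 > e^{1/a}$.
Hence, unless $\xi = 2$, we have $n\lambda \to 0$, and Markov's inequality gives $|\sE| \leq n^{\gamma + o(1)}$ with high probability.
If $\xi = 2$, then $\gamma = 1$ and this bound is trivial.

\section{Lower Bounds and Deletion Method}

\subsection{Statistics of \texorpdfstring{$\Gaug$}{Gaug}}

\begin{lemma}[Pairs of augmenting permutations]\label{lem:pair}
    For any $\pi, \rho \in S_n$,
    \[
        \PP[\pi \text{ and } \rho \text{ are augmenting}] \leq \PP[\pi^{-1}\rho \text{ is augmenting}] + \PP[\rho^{-1}\pi \text{ is augmenting}].
    \]
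\end{lemma}
\begin{proof}
    Let $h$ be the density of $(\bx_1, \by_1)$, and let $L_\pi := \prod_i h(\bx_i, \by_{\pi(i)})$ be the likelihood of $\pi$.
    The observations have density $L_\id$, and $\pi$ is augmenting exactly when $L_\id \leq L_\pi$.
    The left-hand side is thus
    \[
        \int_{\{L_\id \leq \min(L_\pi, L_\rho)\}} L_\id
        \;\leq\; \int \min(L_\pi, L_\rho)
        \;\leq\; \int_{\{L_\pi \leq L_\rho\}} L_\pi + \int_{\{L_\rho \leq L_\pi\}} L_\rho.
    \]
    The relabelling $\by_i' = \by_{\pi(i)}$ turns $L_\pi$ into $L_\id$ and $L_\rho$ into $L_{\pi^{-1}\rho}$.
    So the first integral on the right is the probability that $\pi^{-1}\rho$ is augmenting.
    The second is the same with $\pi$ and $\rho$ exchanged.
\end{proof}

Let $V$ be the number of unordered pairs of distinct edges of $\Gaug$ that share a vertex.
There are $3\binom n3$ possible pairs, and the two transpositions in each multiply to a $3$-cycle.
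Lemmas~\ref{lem:pair} and~\ref{lem:cycles} give
\begin{equation}\label{eq:V}
    \EE V \leq 3\binom n3 \cdot 2p_3 \leq n\lambda\, m.
\end{equation}

\subsection{Mean and Variance of the Matching Number}

We use the Efron--Stein inequality in the following form \cite[Theorem~3.1]{BLM}.
If $Z$ is a bounded function of $n$ independent random elements, and $Z_i$ is any bounded function of all but the $i$th of them, then $\Var Z \leq \sum_{i=1}^n \EE(Z - Z_i)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b)]
    Keep each edge of $\Gaug$ independently with probability $r := 1/(1 + 4n\lambda)$.
    Then delete one edge from every pair of kept edges that share a vertex.
    What remains is a matching, so by \eqref{eq:V} and \eqref{eq:m},
    \begin{equation}\label{eq:EM}
        \EE M \geq r\,\EE N_2 - r^2\,\EE V \geq rm\left(\frac12 - rn\lambda\right) \geq \frac{m}{4(1 + 4n\lambda)} \geq 2\ell.
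    \end{equation}

    Let $M_i$ be the size of a maximum matching of $\Gaug$ with vertex $i$ removed.
    It does not depend on $(\bx_i, \by_i)$.
    We have $M - M_i \in \{0,1\}$, and $M - M_i = 0$ unless $i$ is one of the $2M$ vertices of a chosen maximum matching.
    Hence $\Var M \leq 2\,\EE M$.
    By Proposition~\ref{prop:sandwich} and Chebyshev's inequality,
    \[
        \PP[|\sE| \leq \ell] \leq \PP\left[M \leq \frac{\EE M}{2}\right] \leq \frac{8}{\EE M} \leq \frac4\ell. \qedhere
    \]
\end{proof}

\subsection{Sublinear Error Lower Bound}\label{sec:sub-lower}

Under the hypothesis of \eqref{eq:sublinear}, we saw that $n\lambda \to 0$, so $\ell \sim n^2 q/(64\sqrt d)$.
For large $n$ we have $\sigma \leq 1$, and hence $q \geq (\sigma^2/2)^{d/2}$.
Since $\sqrt d \leq 2^{d/2}$,
\begin{equation}\label{eq:diverge}
    \frac{n^2 q}{\sqrt d} \geq \left(\frac{\sigma^2 n^{4/d}}{4}\right)^{d/2} \to \infty.
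\end{equation}
Theorem~\ref{thm:finite}(b) now gives the lower bound in \eqref{eq:sublinear}.

In the two statements on the polynomial error rate, $d = n^{o(1)}$, and $n\lambda \leq n^{o(1)}$ by \eqref{eq:nlambda}.
Thus $\ell = n^{\gamma + o(1)}$.
If $\gamma > 0$, Theorem~\ref{thm:finite}(b) shows that the rate is at least $\gamma - o(1)$ with high probability.
If $\gamma = 0$, this is trivial.
Theorem~\ref{thm:log} and Part~3 of Theorem~\ref{thm:low} follow.

\subsection{Linear or Nearly-Linear Error Lower Bound}

If $\sigma^2 \geq a n^{-2/d}$, then $1 + \sigma^{-2} \leq (1 + 1/a)n^{2/d}$, that is, $(nq)^{-1} \leq (1 + 1/a)^{d/2}$.
Using $\lambda \leq 2^d q$, we get
\[
    \ell \geq \frac{n}{64\sqrt d\,\big((nq)^{-1} + 2^{d+2}\big)} \geq \frac{n}{64\sqrt d\,\big((1 + 1/a)^{d/2} + 2^{d+2}\big)} \geq e^{-cd} n
\]
for some $c = c(a)$ and all $d \geq 1$.
When $d = o(\log n)$ the right-hand side tends to infinity, so Theorem~\ref{thm:finite}(b) gives Part~4.
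This completes the proof of Theorem~\ref{thm:low}.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{CKKVZ}
M.~Chertkov, L.~Kroc, F.~Krzakala, M.~Vergassola, and L.~Zdeborov\'a.
Inference in particle tracking experiments by passing messages between images.
\emph{Proceedings of the National Academy of Sciences}, 107, 2010.

\bibitem{Craig}
J.~W. Craig.
A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations.
In \emph{IEEE Military Communications Conference (MILCOM)}, 1991.

\bibitem{CMK}
D.~Cullina, P.~Mittal, and N.~Kiyavash.
Fundamental limits of database alignment.
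In \emph{IEEE International Symposium on Information Theory (ISIT)}, 2018. arXiv:1805.03829.

\bibitem{DCK19}
O.~E. Dai, D.~Cullina, and N.~Kiyavash.
Database alignment with Gaussian features.
In \emph{International Conference on Artificial Intelligence and Statistics (AISTATS)}, 2019. arXiv:1903.01422.

\bibitem{DCK23}
O.~E. Dai, D.~Cullina, and N.~Kiyavash.
Gaussian database alignment and Gaussian planted matching.
arXiv:2307.02459, 2023.

\bibitem{DWXY}
J.~Ding, Y.~Wu, J.~Xu, and D.~Yang.
The planted matching problem: Sharp threshold and infinite-order phase transition.
arXiv:2103.09383, 2021.

\bibitem{KNW}
D.~Kunisky and J.~Niles-Weed.
Strong recovery of geometric planted matchings.
In \emph{ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2022. Section numbers refer to arXiv:2107.05567, July 2021.

\bibitem{MMX}
M.~Moharrami, C.~Moore, and J.~Xu.
The planted matching problem: Phase transitions and exact results.
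\emph{Annals of Applied Probability}, 31, 2021.

\bibitem{SO}
L.~R. Schwengber and R.~I. Oliveira.
Geometric planted matchings beyond the Gaussian model.
arXiv:2403.17469, 2024; revised 2026.

\bibitem{SA}
M.~K. Simon and M.-S. Alouini.
A unified approach to the performance analysis of digital communication over generalized fading channels.
\emph{Proceedings of the IEEE}, 86, 1998.

\bibitem{WWXY}
H.~Wang, Y.~Wu, J.~Xu, and I.~Yolou.
Random graph matching in geometric models: The case of complete graphs.
In \emph{Conference on Learning Theory (COLT)}, 2022. arXiv:2202.10662.

\bibitem{WYFM}
T.~L.~H. Wee, K.~Y. Yang, Z.~Fan, and C.~Mao.
Geometric planted matchings in high dimensions: The power of multiple views.
arXiv:2607.09026, 2026.

\end{thebibliography}

\appendix

\section{A Law of Large Numbers}\label{app:sharp}

Because our estimates are relative to $p_2$ itself, they determine $|\sE|$ to first order.
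Put $\kappa_d := \frac1\pi\int_0^{\pi/2}\cos^d\theta\, d\theta$.
The proof of Lemma~\ref{lem:cycles} and the bound $\cos\theta \leq e^{-\theta^2/2}$ on $[0, \pi/2]$ show that $\frac{1}{4\sqrt d} \leq \kappa_d \leq \frac{1}{\sqrt{2\pi d}}$.
Moreover,
\begin{equation}\label{eq:kappa}
    \kappa_d\, q \leq p_2 \leq \sqrt{1 + \sigma^2}\, \kappa_d\, q.
\end{equation}
The lower bound appeared in the same proof.
For the upper bound, substitute $\tan\theta = \sqrt{1+\sigma^2}\tan\phi$ in \eqref{eq:exact}, so that $s_\theta = s_0/\cos\phi$ and $d\theta/d\phi \leq \sqrt{1 + \sigma^2}$.

\begin{proposition}\label{prop:lln}
    If $n\lambda \to 0$ and $m \to \infty$, then $|\sE|/m \to 1$ in probability.
    In particular, if $d = o(\log n)$ and $n^{-4/d} \ll \sigma^2 \ll n^{-2/d}$, then $|\sE|/(\kappa_d n^2 q) \to 1$ in probability.
\end{proposition}
\begin{proof}
    Let $T := \sum_{t \geq 3} tN_t$.
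    At least $N_2 - 2V$ edges of $\Gaug$ meet no other edge, and each of these has an end in $\sE$.
    If such an edge has only one end in $\sE$, then the cycle of $\what\pi$ through that end is augmenting and is not a transposition.
    This happens for at most $T$ of these edges, so
    \[
        2(N_2 - 2V) - T \leq |\sE| \leq 2N_2 + T.
    \]
    Both $\EE V$ and $\EE T$ are $O(n\lambda m) = o(m)$.
    Disjoint edges appear independently, so $\Var N_2 \leq \EE N_2 + 2\,\EE V = O(m)$.
    The first claim follows from the inequalities of Markov and Chebyshev.
    For the second, $n\lambda \to 0$ by Section~\ref{sec:sub-upper}, $m \to \infty$ by \eqref{eq:m} and \eqref{eq:diverge}, and $m \sim \kappa_d n^2 q$ by \eqref{eq:kappa}, since $\sigma \to 0$.
\end{proof}

\section{Growing Dimension: Details of Remark~\ref{rem:printed}}\label{app:printed}

Throughout this appendix, $d = o(\log n)$.

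\paragraph{Constant error}
Suppose that $\sigma^2 = \Theta(n^{-4/d})$.
Then $\sigma \to 0$ and $n\lambda \leq e^{O(d)}/n \to 0$.
By \eqref{eq:upper}, \eqref{eq:EM}, and \eqref{eq:kappa},
\[
    \EE|\sE| = \Theta(m) = \Theta\big(n^2 q/\sqrt d\big).
\]
So the printed conclusion, that $\EE|\sE|$ is bounded, holds exactly when $n^2 q = O(\sqrt d)$.
It fails for $d \to \infty$ and $\sigma^2 = 8n^{-4/d}$, where the inequality in \eqref{eq:diverge} gives $n^2 q/\sqrt d \geq 2^{d/2}$.

\paragraph{Sublinear error}
Suppose that $n^{-4/d} \ll \sigma^2 \ll n^{-2/d}$.
The printed upper bound $|\sE| \leq f(n)\sigma^d n^2$ always follows from \eqref{eq:sublinear}, as $q \leq \sigma^d$.
By Proposition~\ref{prop:lln}, with high probability
\[
    |\sE| = \Theta\left((1 + \sigma^2)^{-d/2} \cdot \frac{\sigma^d n^2}{\sqrt d}\right),
\]
with absolute implied constants.
So the printed lower bound $|\sE| \geq c\,\sigma^d n^2/\sqrt d$ holds with high probability for some $c > 0$ exactly when $d\sigma^2 = O(1)$.
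If $d \leq 2\log n/\log\log n$, then $d\sigma^2 \to 0$ and it holds with an absolute constant.
It fails for $d = \lceil 6\log n/\log\log n \rceil$ and $\sigma^2 = n^{-3/d}$, where $\sigma^2 \geq (\log n)^{-1/2}$ and so $d\sigma^2 \to \infty$.

\end{document}
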